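\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Hidden labels and the forced exchange of indistinguishable particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\maketitle

\begin{abstract}
We add motion to the axioms for indistinguishable particles with hidden labels. A process whose net quantum effect is the identity can then force the labels to be permuted, whatever their law of motion. We prove that the optimal probability of forcing a permutation $\sigma\neq e$ is exactly $1-\sqrt{1-|J(\sigma)|^2}$, where $J$ is the function that specifies the statistics. For fermions and bosons, every permutation can be forced with probability arbitrarily close to one, without interactions. Only Maxwell-Boltzmann statistics is free of the effect.
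\end{abstract}

\section{Introduction}

Take two electrons, one in a left trap and one in a right trap. Send them, without mutual interaction, through an apparatus that would return either of them to its own trap if it were sent alone. Quantum mechanics says that the final state equals the initial one. If electrons are individuals, there is a further question: is the electron now on the left the one that started there? We show that, for a suitable apparatus, every theory in which the electrons follow the wires and obey the Born rule must answer that almost certainly it is the other one.

Sant'Anna and Krause \cite{SK} proposed that each quantum particle carries its own value of a hidden variable. They showed that collections of such particles are ordinary sets, and that the labels are compatible with the usual treatment of Fermi-Dirac and Bose-Einstein statistics. They also held that their proposal escapes the known theorems against hidden variables. Their axioms concern one instant, and they note that they cannot describe a process such as Lowe's \cite{Lowe}, in which an electron is absorbed and later one is emitted.

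Labels can certainly be made to move. Bohmian mechanics gives trajectories to identical particles \cite{BSB,GTTZ}, and discrete counterparts were given by Bell \cite{Bell} and Aaronson \cite{Aaronson}. Bohmian trajectories may abandon one wave packet for another \cite{ESSW}, but this is a property of a particular law of motion. One might hope for a better law, under which the labels agree with the identification of particles by their wave packets \cite{DL}, at least at the beginning and the end of an experiment. Holik, Jorge and Massri \cite{HJM} argue that hidden identities can be neither detected nor controlled, and Goyal \cite{Goyal} questions persistence on operational grounds. These arguments do not exclude such a law. Aaronson's impossibility theorems \cite{Aaronson} do cover whole classes of laws, but they rely on conditions that compare different circuits or states.

Our theorems need no such condition and no assumption of Bell locality, and they give the exact size of the obstruction. Let the statistics be described by a positive definite function $J$ on the permutation group, and put
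\[
D(\sigma)=\sqrt{1-|J(\sigma)|^2}.
\]
The main result is that a process with no net quantum effect can force a permutation $\sigma\ne e$ of the labels with any probability below $1-D(\sigma)$, and with no probability above it. For two particles, $V=|J((12))|$ is the Hong-Ou-Mandel visibility, and the best probability $D$ with which their identity can be guaranteed obeys $D^2+V^2=1$. This has the form of the duality relations of Englert \cite{Englert} and of Dittel et al.\ \cite{Dittel}. Those relations limit what a measurement can reveal, whereas ours limits what a hidden variable can do even if it is never observed.

Several tools are borrowed. The use of flows and linear programming duality follows \cite{Aaronson}, and the projector in Section 2 is Helstrom's \cite{Helstrom}. The construction in Section 3 adapts the catalyst method of Belovs and Yolcu \cite{BY} from query complexity. It is akin to counterfactual protocols based on the Zeno effect \cite{Salih}. Our last proof combines the arrangement of sources of Yurke and Stoler \cite{YS} with reasoning in the manner of Hardy \cite{Hardy}.

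Section 2 gives the axioms and proves that they always have a model that respects the bound. Section 3 proves that the bound is optimal. Section 4 deals with particles that do not interact.

\section{Set-Theoretical Predicate for Persistently Labeled Particles}

We consider a fixed number $n\ge2$ of particles, finitely many sites and discrete time. This is the usual description of an interferometer.

There are six primitive notions: $\lambda$, $E$, $x^0$, $J$, $(U_t)_{1\le t\le T}$ and $(X_t)_{0\le t\le T}$. The values $\lambda_1,\dots,\lambda_n$ are the hidden labels, and we call the bearer of $\lambda_i$ particle $i$. $E$ is the set of sites. A point $x\in E^n$ places particle $i$ at $x_i$, and $x^0$ is the initial placement. The operators $U_t$ are the steps of the quantum evolution. The random variables $X_t$, with values in $E^n$ and defined on one probability space, are the actual placements.

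The group $G=S_n$, with identity $e$, acts by $(gx)_i=x_{g^{-1}(i)}$, and $P_g|x\rangle=|gx\rangle$ on $\ell^2(E^n)$. The orbit $[x]$ is what remains of $x$ when the labels are ignored. We write $\Pi_L$ for the orthogonal projector onto a subspace $L$, and identify a set $Z\subset E^n$ with $\ell^2(Z)$. Put $\psi_t=U_t\cdots U_1|x^0\rangle$ and, for an orbit $S$,
\begin{equation}\label{born}
p_t(S)=\sum_{g\in G}J(g)\,\langle\psi_t,\Pi_SP_g\psi_t\rangle .
\end{equation}

\begin{definition}
$\langle\lambda,E,x^0,J,(U_t),(X_t)\rangle$ is a system of persistently labeled particles when the following hold:
\begin{description}
\item[H1] $\lambda:\{1,\dots,n\}\to\mathbf R$ is injective.
\item[H2] $E$ is finite, and $x^0\in E^n$ has distinct entries.
\item[H3] $J:G\to\mathbf C$ is positive definite, and $J(e)=1$.
\item[H4] Each $U_t$ is unitary on $\ell^2(E^n)$ and commutes with every $P_g$.
\item[H5] $X_0=x^0$, and $\Prob([X_t]=S)=p_t(S)$ for all $t$ and $S$.
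\item[H6] $\langle X_t|U_t|X_{t-1}\rangle\neq0$ almost surely, for $1\le t\le T$.
\end{description}
\end{definition}

Axiom \textbf{H1} is taken from \cite{SK}. Axiom \textbf{H3} includes fermions ($J=\mathrm{sgn}$), bosons ($J=1$) and Maxwell-Boltzmann particles ($J(g)=0$ for $g\ne e$). It also includes fermions or bosons in any unobserved internal state \cite{Shch,Tichy}. Axiom \textbf{H4} says that the apparatus does not respond to the labels. Axiom \textbf{H5} is the Born rule, imposed only on occupation numbers and only at one time. Axiom \textbf{H6} forbids a jump between placements that the step does not connect.

\begin{definition}
Data $(E,x^0,J,(U_t))$ satisfying {\bf H2}--{\bf H4} form a process. A sequence $(X_t)$ satisfying {\bf H5} and {\bf H6} is a history of the process. The process is null if $\psi_T=|x^0\rangle$.
\end{definition}

A null process may be completed by the step $(U_T\cdots U_1)^{-1}$. This step fixes every $|gx^0\rangle$ and so moves no history. We may therefore think of null processes as those whose total evolution operator is the identity.

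It might be objected that \textbf{H6} is too strict. But in Sections 3 and 4 we only use that a history respects the blocks into which a step decomposes, which is Aaronson's axiom of indifference \cite{Aaronson}. For a beam splitter, this means that particles inside it leave through its outputs and that the others stay where they are. Apart from this, a history may be nonlocal, have memory, and depend on steps that lie in its future.

By \textbf{H3}, $J(g)=\langle\xi,R_g\xi\rangle$ for a unit vector $\xi$ and a unitary representation $R$ of $G$ on a finite-dimensional space $\mathcal K$. Put
\[
\Psi_t=\sum_gP_g\psi_t\otimes R_g\xi .
\]
This vector is invariant under all $P_g\otimes R_g$, and $p_t(S)=\|\Pi_S\Psi_t\|^2/n!$. Regarding it as a function from $E^n$ to $\mathcal K$, we have $\Psi_0(gx^0)=R_g\xi$. If $x$ has distinct entries, then
\begin{equation}\label{amp}
p_t([x])=\|\Psi_t(x)\|^2,\qquad \Psi_t(x)=\sum_g\psi_t(gx)\,R_g^{-1}\xi .
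\end{equation}

Our existence proof rests on a quantity that cannot decrease under the evolution. For $Z\subset E^n$, let $\widehat Z$ be the set of all $x$ such that $gx\in Z$ for at least two elements $g$. It is a union of orbits. Let $Z^\circ=Z\setminus\widehat Z$. The sets $gZ^\circ$ are disjoint from one another and from $\widehat Z$. Fix an operator $0\le Q\le1$ on $\mathcal K$ and define
\[
W(Z,\Psi)=\Big\langle\Psi,\Big(\Pi_{Z^\circ}\otimes Q+\frac1{n!}\,\Pi_{\widehat Z}\otimes1\Big)\Psi\Big\rangle .
\]

\begin{lemma}\label{mono}
Let $\Psi$ be invariant, and let $U$ be a unitary that commutes with every $P_g$. Suppose $Y$ contains each $y$ such that $\langle y|U|x\rangle\ne0$ for some $x\in Z$. Then $W(Y,U\Psi)\ge W(Z,\Psi)$.
\end{lemma}
\textbf{Proof}: Since $\langle gy|U|gx\rangle=\langle y|U|x\rangle$, the operator $U$ maps $\ell^2(\widehat Z)$ into $\ell^2(\widehat Y)$. Let $C$ be the orthogonal complement of $U\ell^2(\widehat Z)$ in $\ell^2(\widehat Y)$. It is invariant under $G$. The space $U\ell^2(Z^\circ)$ lies in $\ell^2(Y)$ and is orthogonal to $U\ell^2(\widehat Z)$, so it lies in $\ell^2(Y^\circ)\oplus C$. Let $L$ be its projection into $C$. Then
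\begin{equation}\label{incl}
U\Pi_{Z^\circ}U^*\le\Pi_{Y^\circ}+\Pi_L .
\end{equation}

Take $f,k\in U\ell^2(Z^\circ)$, and write $f=f_1+f_2$, $k=k_1+k_2$ according to $\ell^2(Y^\circ)\oplus C$. For $g\ne e$,
\[
0=\langle f,P_gk\rangle=\langle f_1,P_gk_1\rangle+\langle f_2,P_gk_2\rangle=\langle f_2,P_gk_2\rangle .
\]
Hence the $n!$ subspaces $P_gL$ of $C$ are mutually orthogonal. The vector $\Phi=U\Psi$ is invariant, so it has the same weight in each of them. Therefore
\[
\langle\Phi,(\Pi_L\otimes Q)\Phi\rangle\le\|\Pi_L\Phi\|^2\le\frac1{n!}\|\Pi_C\Phi\|^2 .
\]
Combine this with (\ref{incl}) and with $\Pi_{\widehat Y}=U\Pi_{\widehat Z}U^*+\Pi_C$. $\Box$\\

The next theorem shows that the axioms are consistent for every process, and that any given permutation can be avoided with a probability that does not depend on the process.

\begin{theorem}\label{exist}
Every process has a history. If the process is null and $\sigma\ne e$, it has a Markovian history with
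\[
\Prob(X_T=\sigma x^0)\le1-D(\sigma).
\]
\end{theorem}
\textbf{Proof}: Suppose first that the process is null. Let $Q$ project onto the positive part of $|\xi\rangle\langle\xi|-|R_\sigma\xi\rangle\langle R_\sigma\xi|$. The nonzero eigenvalues of this operator, if any, are $\pm D(\sigma)$, so
\begin{equation}\label{hel}
\langle\xi,Q\xi\rangle-\langle R_\sigma\xi,QR_\sigma\xi\rangle=D(\sigma).
\end{equation}

Call a sequence $y^0,\dots,y^T$ a path if all $\langle y^t|U_t|y^{t-1}\rangle$ are nonzero. We seek nonnegative weights on the paths from $x^0$ that satisfy \textbf{H5} and give weight at least $D(\sigma)$ to $\{y^T\neq\sigma x^0\}$. Let $\theta\ge0$, and let $h_1,\dots,h_T$ be real functions of orbits such that
\begin{equation}\label{dual}
\sum_th_t([y^t])\ge\theta\,\mathbf 1[y^T\ne\sigma x^0]\quad\text{for every path from }x^0 .
\end{equation}
By Farkas' lemma, it suffices to deduce that $\sum_{t,S}h_t(S)p_t(S)\ge\theta D(\sigma)$.

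For $d:E^n\to\mathbf R$, consider the function $r\mapsto W(\{d\le r\},\Psi_t)$. It is nondecreasing, by Lemma \ref{mono} with $U=1$, and it goes from $0$ to $1$. So it is the distribution function of a probability measure of finite support. Let $m_t(d)$ be the mean of that measure. We use three properties.
\begin{enumerate}
\item[(a)] If $d\le d'$, then $m_t(d)\le m_t(d')$.
\item[(b)] If $h$ is a function of orbits, then $m_t(d+h)=m_t(d)+\sum_Sh(S)p_t(S)$. Indeed, $W$ is a sum over orbits, the orbit $S$ contributes total mass $p_t(S)$, and adding $h$ translates this contribution by $h(S)$.
\item[(c)] If $d'(y)=\min\{d(x):\langle y|U_t|x\rangle\ne0\}$, then $m_t(d')\le m_{t-1}(d)$. This is Lemma \ref{mono} applied to the sets $\{d\le r\}$ and $\{d'\le r\}$.
\end{enumerate}

Let $d_0$ be $0$ at $x^0$, $\theta$ on the rest of $[x^0]$, and $\theta+\sum_t\max|h_t|$ elsewhere. Define
\[
d_t(y)=h_t([y])+\min\{d_{t-1}(x):\langle y|U_t|x\rangle\ne0\}.
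\]
Then $d_T(y)$ is the minimum of $d_0(y^0)+\sum_th_t([y^t])$ over the paths that end at $y$. A path from $gx^0$ is the image under $g$ of a path from $x^0$, so its sum of the $h_t$ is nonnegative by (\ref{dual}). It follows that $d_T(y)\ge\theta\,\mathbf 1[y\ne\sigma x^0]$ for all $y$. Since $\Psi_T=\Psi_0$, property (a) and the definition of $W$ give
\[
m_T(d_T)\ge\theta\,(1-\langle R_\sigma\xi,QR_\sigma\xi\rangle),\qquad m_0(d_0)=\theta\,(1-\langle\xi,Q\xi\rangle).
\]
By (b), (c) and (\ref{hel}),
\[
\sum_{t,S}h_t(S)p_t(S)\ge m_T(d_T)-m_0(d_0)\ge\theta D(\sigma).
\]

So the history exists. The Markov chain with the same laws of the pairs $(X_{t-1},X_t)$ is also a history, and has the same final law. For an arbitrary process, omit the constraint on $y^T$ and repeat the argument with $\theta=0$. $\Box$

\section{Forced Permutations for Arbitrary Statistics}

Our aim in this section is to show that no law of motion does better than Theorem \ref{exist}. We fix $J$ and build null processes that leave the histories almost no choice.

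The \emph{frame matrix} of a list of vectors $(a_c)$ is $\sum_ca_ca_c^*$. We shall often use a consequence of the polar decomposition: two lists of equal length have the same frame matrix if and only if $a'_c=\sum_bV_{cb}a_b$ for a unitary matrix $V$.

For a probability vector $\mu$ on $G$, put $\rho_\mu=\sum_g\mu(g)|R_g^{-1}\xi\rangle\langle R_g^{-1}\xi|$.

\begin{theorem}\label{force}
Let $\mu,\nu$ be probability vectors on $G$, let $\Delta=\frac12\|\rho_\mu-\rho_\nu\|_1$, and let $\varepsilon>0$. There is a null process in which every history satisfies
\[
\Prob\big(X_T=gh^{-1}x^0\text{ for some }g,h\text{ with }\mu(g)\nu(h)>0\big)\ge1-\Delta-\varepsilon .
\]
\end{theorem}
\textbf{Proof}: Arrange the sites in rows $x^c=((c,1),\dots,(c,n))$, with $x^0$ as one of the rows. We say that the placement $gx^c$ has row $c$ and \emph{order} $g$. Our steps act as the identity on all placements not of this form. The state is then a list of vectors $a_c\in\ell^2(G)$, with $a_c(g)=\psi(gx^c)$, and $P_g$ acts on each of them by the left translation $L_g$. Define $A:\ell^2(G)\to\mathcal K$ by $A|g\rangle=R_g^{-1}\xi$. By (\ref{amp}), a set of rows with frame matrix $\rho$ is occupied with probability $\tr(A\rho A^*)$.

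We use three kinds of steps, all satisfying \textbf{H4}.
\begin{itemize}
\item A \emph{mixing} applies a unitary matrix to the row index, within a set of rows. It can produce any list on these rows with the same frame matrix. By \textbf{H6}, it preserves the order of a history.
\item A \emph{shift} of row $c$ by $k\in G$ sends $gx^c$ to $gkx^c$. The history must follow it.
\item A \emph{reset} is any unitary on a set of rows that commutes with $G$. We assume nothing about its effect on the order.
\end{itemize}
A reset can turn a list $a$ into a list $a'$ whenever their frame matrices satisfy $\tr(L_g\rho)=\tr(L_g\rho')$ for all $g$. Indeed, this condition says that $\langle a,P_ga\rangle=\langle a',P_ga'\rangle$. So $P_ga\mapsto P_ga'$ defines an isometry between invariant subspaces that commutes with $G$. Their complements have equal characters, so it extends to a unitary that commutes with $G$.

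Let $H=\diag\mu-\diag\nu$ and $B=(A^*A+\eta)^{1/2}$, with $\eta>0$. Using positive and negative parts, define the positive semidefinite matrices
\[
\rho_{\rm out}=B^{-1}(BHB)_+B^{-1},\qquad\rho_{\rm in}=B^{-1}(BHB)_-B^{-1}.
\]
Their difference is $H$, and $\tr(L_gH)=0$ for all $g$. Hence
\begin{equation}\label{cat}
\diag\mu+\rho_{\rm in}=\diag\nu+\rho_{\rm out},\qquad\tr(L_g\rho_{\rm in})=\tr(L_g\rho_{\rm out}).
\end{equation}
Also $\tr(A\rho_{\rm out}A^*)\le\tr(BHB)_+$, which tends to $\tr(AHA^*)_+=\Delta$ as $\eta\to0$. We may assume $\varepsilon<1$. Put $\kappa=\varepsilon/2$, and fix $\eta$ such that $\tr(A\rho_{\rm out}A^*)\le\Delta+\kappa$. Choose an integer $K$ so large that $b=(1-\kappa)/K$ satisfies $b\rho_{\rm in}\le\kappa/n!$.

Take $K$ \emph{batches}, each with $n!$ rows indexed by $G$. Take also a \emph{port} and a \emph{store}, with $n!$ rows each. The process has four stages.
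\begin{enumerate}
\item By a mixing, put $\sqrt{b\mu(g)}\,|e\rangle$ in row $g$ of every batch, and $\sqrt\kappa\,|e\rangle$ in one row of the store. Shift row $g$ of every batch by $g$. Each batch now has frame matrix $b\diag\mu$.
\item By a reset of port and store together, give them the frame matrices $b\rho_{\rm in}$ and $\kappa/n!-b\rho_{\rm in}$. This is possible because $\tr L_g/n!=\langle e|L_g|e\rangle$.
\item Treat the batches in turn. Mix the batch with the port, so that its row $h$ holds $\sqrt{b\nu(h)}\,|h\rangle$ and the port has frame matrix $b\rho_{\rm out}$. Then reset the port to its previous list. Both steps are possible by (\ref{cat}).
\item Undo stage 2. Shift row $h$ of every batch by $h^{-1}$. All vectors are now multiples of $|e\rangle$, and a mixing restores $|x^0\rangle$.
\end{enumerate}

Call a history lost if it is in the store after stage 1, or in the port just after one of the mixings of stage 3. By \textbf{H5}, this has probability at most
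\[
\kappa+Kb\tr(A\rho_{\rm out}A^*)\le\Delta+\varepsilon .
\]
A history that is not lost takes part in no reset. Its order changes only twice: by a shift $g$ in stage 1 and by a shift $h^{-1}$ in stage 4. Almost surely $\mu(g)\nu(h)>0$, since rows with zero vector are unoccupied. $\Box$\\

We can now state the main result.

\begin{theorem}\label{main}
For every $n\ge2$, every statistics $J$ and every $\sigma\ne e$,
\[
\sup_{\text{\rm null processes}}\ \ \min_{\text{\rm histories}}\ \Prob(X_T=\sigma x^0)=1-\sqrt{1-|J(\sigma)|^2}.
\]
\end{theorem}
\textbf{Proof}: The laws of the histories form a nonempty compact set, so the minimum exists. Theorem \ref{exist} gives the upper bound. For the lower bound, apply Theorem \ref{force} with $\mu$ concentrated at $\sigma$ and $\nu$ at $e$. Then $\Delta=D(\sigma)$. $\Box$\\

The corollary below shows that a bounded number of internal states cannot protect the labels of a large collection.

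\begin{corollary}
If $(\dim\mathcal K)^2<n!$, then for each $\varepsilon>0$ there is a null process in which every history has $\Prob(X_T=x^0)\le\varepsilon$.
\end{corollary}
\textbf{Proof}: The $n!$ projectors $|R_g^{-1}\xi\rangle\langle R_g^{-1}\xi|$ satisfy a nontrivial real linear relation. Taking the trace shows that its coefficients sum to zero. Their positive and negative parts, once normalized, give $\mu$ and $\nu$ with disjoint supports and $\Delta=0$. $\Box$\\

For fermions or bosons with $m$ internal states, purifying the joint internal state gives $\dim\mathcal K\le m^{2n}$. So the corollary applies to every internal state as soon as $n!>m^{4n}$.

\section{Forced Permutations for Non-Interacting Particles}

The steps of Section 3 move all the particles jointly, so one might blame the exchange on the interaction. We now remove the interaction.

A \emph{gate} on a set $B\subset E$ is a step $V^{\otimes n}$, where $V$ is unitary on $\ell^2(B)$ and is the identity on the other sites. A \emph{network} is a process made of gates. By \textbf{H6}, a particle in $B$ stays in $B$ during the gate, and the other particles do not move. In a network $\psi_t=u_1\otimes\dots\otimes u_n$, where $u_i$ is the wave function that a single particle starting at $x^0_i$ would have. Attach to each site $y$ the vector $(u_1(y),\dots,u_n(y))$. A gate can replace the vectors on $B$ by any list with the same frame matrix.

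The first theorem says that networks reach the bound of Theorem \ref{main} for the exchange of two particles.

\begin{theorem}\label{free}
For every $J$, every transposition $\tau$ and every $\varepsilon>0$, there is a null network in which every history has
\[
\Prob(X_T=\tau x^0)\ge1-D(\tau)-\varepsilon .
\]
\end{theorem}
\textbf{Proof}: Let $\tau=(12)$, $u=u_1$, $v=u_2$ and $j=J(\tau)$. The number $j$ is real because $\tau=\tau^{-1}$. We may assume $j\ne0$, and we let $s$ be its sign. The other particles are never touched, and all amplitudes will be real.

Take $K$ boxes of four sites each. A first gate spreads $u$ evenly over one site of each box, called its $u$-site. A second gate spreads $v$ evenly over another site of each box, its $v$-site. The last two gates of the network are the inverses of these. In between there is one \emph{round} for each unordered pair of boxes. A round consists of gates that act inside one or the other of its two boxes, and it restores all amplitudes. So, between rounds, one particle is on a $u$-site and one is on a $v$-site, and each such pair of sites has probability $K^{-2}$.

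\medskip
\emph{The moves of a round.} Let the boxes be $A$ and $B$. Use the coordinates
\[
\gamma_x=\sqrt K\,(u(x),v(x))\quad(x\in A),\qquad\gamma_y=\sqrt K\,(v(y),s\,u(y))\quad(y\in B).
\]
Each box has the identity as its frame matrix. By (\ref{amp}), the pair of sites $\{x,y\}$ is occupied with probability $K^{-2}q(\gamma_x\gamma_y)$, where
\[
q(w)=w_1^2+w_2^2+2|j|w_1w_2\le2|w|^2 .
\]
Here and below, products, quotients and roots of vectors are taken componentwise, while $ww^{\mathsf T}$ is the usual matrix.

At each moment we single out one site in each box, its \emph{carrier}. The initial carriers are the $u$-site of $A$ and the $v$-site of $B$, both with vector $(1,0)$. The final carriers will be the $v$-site of $A$ and the $u$-site of $B$, with vectors $(0,1)$ and $(0,s)$. The \emph{loss} of a move is $K^2$ times the probability that the particles occupy the two carriers before it but not after it. A move acts in one box, and changes its carrier vector from $\gamma$ to $\gamma'$. Let $\beta$ be the carrier vector of the other box.

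A \emph{coarse move} is a single gate on the whole box, after which any site may be named the carrier. Every $\gamma'$ with $|\gamma'|\le1$ can be obtained. The other three sites then have frame matrix $1-\gamma'\gamma'^{\mathsf T}$. Summing over them and using \textbf{H5}, the loss is at most
\begin{equation}\label{coarse}
2\beta_1^2(1-\gamma_1'^{\,2})+2\beta_2^2(1-\gamma_2'^{\,2}).
\end{equation}

A \emph{fine move} requires vectors $\iota,\omega$ with
\begin{equation}\label{fine}
\gamma\gamma^{\mathsf T}+\iota\iota^{\mathsf T}=\gamma'\gamma'^{\mathsf T}+\omega\omega^{\mathsf T}\le1 .
\end{equation}
A gate on the three sites other than the carrier puts $\iota$ on one of them. The remaining two take the frame matrix $1-\gamma\gamma^{\mathsf T}-\iota\iota^{\mathsf T}$. Then a gate on the carrier and that site turns $(\gamma,\iota)$ into $(\gamma',\omega)$. A particle can leave the carrier only for that site, so the loss is at most $q(\omega\beta)$.

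\medskip
\emph{The sequence of moves.} For $0<a<1$ and $1\le r\le1/a$, put
\[
w_-=\frac{(1,-a)}{\sqrt{1-a^2}},\qquad w_+=\frac{(-a,1)}{\sqrt{1-a^2}},\qquad\phi(r)=\frac{r^{-1}w_-+ar\,w_+}{\sqrt{1-a^2}} .
\]
Then $\phi(1)=(1,0)$ and $\phi(1/a)=(0,1)$. For $1<r<1/a$ both components of $\phi(r)$ are positive, and their sum is $(r^{-1}+ar)/(1+a)<1$. The cross terms of $\phi\phi^{\mathsf T}$ do not depend on $r$. Hence, for $r<r'$,
\begin{equation}\label{path}
\phi(r)\phi(r)^{\mathsf T}+c_+w_+w_+^{\mathsf T}=\phi(r')\phi(r')^{\mathsf T}+c_-w_-w_-^{\mathsf T},
\end{equation}
where
\[
c_+=\frac{a^2(r'^{\,2}-r^2)}{1-a^2},\qquad c_-=\frac{r^{-2}-r'^{\,-2}}{1-a^2}.
\]
If $a=\tanh(\alpha/2)$, then $q(w_-)=\cosh\alpha-|j|\sinh\alpha$. Its infimum over $\alpha>0$ is $D(\tau)$. Fix $a$ with $q(w_-)\le D(\tau)+\varepsilon/4$.

Choose $1<r_-<r_+<1/a$, and subdivide $[r_-,r_+]$ by points $r_0<\dots<r_L$ with equal spacing $\delta$. Two coarse moves make both carrier vectors equal to $\sqrt{\phi(r_0)}$. Then make $L$ fine moves, alternately in $A$ and in $B$. In move $l$, take $c_\pm$ for the interval $[r_{l-1},r_l]$ and set
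\[
\gamma'=\phi(r_l)/\beta,\qquad\iota=\sqrt{c_+}\,w_+/\beta,\qquad\omega=\sqrt{c_-}\,w_-/\beta .
\]
Since $\gamma\beta=\phi(r_{l-1})$, the equality in (\ref{fine}) follows from (\ref{path}).

We check the inequality in (\ref{fine}). The logarithm of the quotient of the two carrier vectors is an alternating sum of increments of $\log\phi$, which is smooth on $[r_-,r_+]$. Consecutive increments differ by $O(\delta^2)$, so this sum is $O(\delta)$. Thus both carrier vectors are $\sqrt{\phi(r_l)}+O(\delta)$, uniformly in $l$. For small $\delta$, their components are bounded away from $0$, their norms are bounded by a constant less than $1$, and $\iota=O(\sqrt\delta)$. So $|\gamma|^2+|\iota|^2\le1$, as required.

The fine moves have total loss at most $q(w_-)\sum c_-\le q(w_-)$, since the sum telescopes. Two more coarse moves restore the original vectors and name the final carriers. By (\ref{coarse}), the four coarse moves have total loss at most $\varepsilon/4$ if we take $r_-$ close to $1$, $r_+$ close to $1/a$, and then $\delta$ small.

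\medskip
\emph{The effect of all rounds.} Let $F$ and $F'$ be the initial and final pairs of carriers of a round. We have shown that, in any history, the particles are at $F$ both before and after the round with probability at most $K^{-2}(D(\tau)+\varepsilon/2)$. No particle changes box, and $F$ and $F'$ each have probability $K^{-2}$ before and after. So the probability of being at $F'$ both before and after is the same. In the remaining cases with one particle in each of the two boxes, the particle on a $u$-site passes to a $v$-site and conversely.

If only one particle lies in the boxes of a round, the other does not move. The first must then end on the site where it began, because it stays in its box and one site of each kind is occupied at the end.

Therefore two particles in different boxes can exchange kinds of site only in the round of their own pair of boxes. They are in the same box with probability $1/K$. So the exchange takes place except with probability at most
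\[
\frac1K+2\binom K2K^{-2}\Big(D(\tau)+\frac\varepsilon2\Big),
\]
which is at most $D(\tau)+\varepsilon$ for $K\ge2/\varepsilon$. Particle 1 begins on a $u$-site. If the exchange takes place, it ends on a $v$-site, and the last two gates produce $\tau x^0$. $\Box$\\

For the two kinds of statistics found in nature, $D$ vanishes identically.

\begin{corollary}
For fermions and for bosons, for every $\sigma\in G$ and $\varepsilon>0$, there is a null network in which every history has $\Prob(X_T=\sigma x^0)\ge1-\varepsilon$.
\end{corollary}
\textbf{Proof}: Write $\sigma=\tau_1\cdots\tau_k$ as a product of transpositions, and run the networks of Theorem \ref{free} one after another, each with error $\varepsilon/k$. When the $l$-th network starts, the history is at $gx^0$ for a random $g$. During this network $g^{-1}X_t$ satisfies \textbf{H5} and \textbf{H6}. So it ends at $\tau_lx^0$, and the history ends at $g\tau_lx^0$, except with probability at most $\varepsilon/k$. $\Box$\\

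A statistics may vanish on all transpositions and still be nonclassical. The last theorem shows that a network detects even this case.

\begin{theorem}\label{mb}
Every null network with statistics $J$ has a history with $X_T=x^0$ almost surely if and only if $J$ is the Maxwell-Boltzmann statistics.
\end{theorem}
\textbf{Proof}: For any unitary $U$ and unit vector $\psi$, the distributions $|\psi|^2$ and $|U\psi|^2$ have a coupling supported on the nonzero entries of $U$. This is the existence result for Aaronson's flow theory \cite{Aaronson}. It gives a Markov chain that satisfies \textbf{H6} and has law $|\psi_t|^2$ at time $t$, and which therefore ends at $x^0$. For Maxwell-Boltzmann statistics it also satisfies \textbf{H5}.

For any other $J$, choose $\sigma\ne e$ with $J(\sigma)\ne0$ that moves as few indices as possible. Let $I$ be the set of these indices, and let $k$ be the number of cycles of $\sigma$ in $I$. Particles outside $I$ are not touched. For each $i\in I$ take a complex number $z_i$ with $|z_i|<1$, and three sites $a_i,b_i,c_i$. Only $u_i$ and $u_{\sigma(i)}$ will be nonzero on these sites, and we use there the coordinates $\gamma=2(u_i,u_{\sigma(i)})$. The network passes through the following stages, where $z=z_i$:
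\[
\begin{array}{c|ccc}
\text{stage}&a_i&b_i&c_i\\\hline
1&(\sqrt{1-|z|^2},\,0)&(\sqrt2\,|z|,\,0)&(0,\,\sqrt2)\\
2&(\sqrt{1-|z|^2},\,0)&(z,\,1)&(z,\,-1)\\
3&(0,\,\sqrt{1-|z|^2})&(1,\,\bar z)&(z,\,-1)\\
4&(0,\,\sqrt{1-|z|^2})&(\sqrt{1+|z|^2},\,0)&(0,\,\sqrt{1+|z|^2})
\end{array}
\]
Stage 1 is reached by gates on the disjoint sets $\{x^0_i,a_i,b_i,c_{\sigma^{-1}(i)}\}$, leaving the unused part of $u_i$ at $x^0_i$. Stages 2, 3 and 4 are reached by gates on $\{b_i,c_i\}$, $\{a_i,b_i\}$ and $\{b_i,c_i\}$. In each case the frame matrices agree. Finally, gates on the disjoint sets $\{x^0_i,b_i,a_{\sigma^{-1}(i)},c_{\sigma^{-1}(i)}\}$ return each $u_i$ to $x^0_i$. So the network is null.

Suppose that a history has $X_T=x^0$ almost surely. Let $\Omega$ be the event that each pair $\{a_i,b_i\}$ holds exactly one particle at stage 2. The same particle is there at stage 3, and it is particle $i$ or particle $\sigma(i)$. If it is at $a_i$ at stage 2, it came from $x^0_i$ and is particle $i$. If it is at $a_i$ at stage 3, it will end at $x^0_{\sigma(i)}$ and is particle $\sigma(i)$.

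Fix a cycle $C\subset I$ of $\sigma$. Since the particles in the pairs are distinct, either pair $i$ holds particle $i$ for all $i\in C$, or it holds particle $\sigma(i)$ for all $i\in C$. For $l=2,3$, let $\Omega_l\subset\Omega$ be the event that all sites $b_i$ with $i\in C$ are occupied at stage $l$. We have shown that, almost surely,
\begin{equation}\label{hardy}
\Omega=\Omega_2\cup\Omega_3 .
\end{equation}

We compute the three probabilities. Let $A$ range over the $2^k$ unions of cycles in $I$, and let $\sigma_A$ agree with $\sigma$ on $A$ and with $e$ elsewhere. Choose one site in each pair, with vector $\gamma^i$. By (\ref{amp}), these sites are occupied with probability
\[
4^{-|I|}\,\Big\|\sum_A\ \prod_{i\in A}\gamma^i_2\prod_{i\in I\setminus A}\gamma^i_1\ R_{\sigma_A}^{-1}\xi\Big\|^2 .
\]
The permutation $\sigma_A\sigma_{A'}^{-1}$ moves exactly the indices in the symmetric difference of $A$ and $A'$. By the choice of $\sigma$, the function $J$ vanishes on it unless $A'=A$ or $A'=I\setminus A$. Summing over the sites gives
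\begin{align*}
4^{|I|}\Prob(\Omega)&=2^k+Y,\\
4^{|I|}\Prob(\Omega_2)=4^{|I|}\Prob(\Omega_3)&=2^{k-1}\Big(1+\prod_{i\in C}|z_i|^2\Big)+Y,
\end{align*}
where
\[
Y=\sum_AJ(\sigma_A\sigma_{I\setminus A}^{-1})\prod_{i\in A}z_i\prod_{i\in I\setminus A}\bar z_i .
\]
So (\ref{hardy}) implies
\begin{equation}\label{last}
-Y\le2^k\prod_{i\in C}|z_i|^2 .
\end{equation}

The polynomial $Y$ is real-valued. It is not identically zero, because the coefficient of $\prod_iz_i$ is $J(\sigma)$, and it is odd in each $z_i$. We may therefore choose the $z_i$ so that $Y<0$. Now multiply one $z_i$ with $i\in C$ by a small number $\delta>0$. The left side of (\ref{last}) is multiplied by $\delta$ and the right side by $\delta^2$, so (\ref{last}) fails. The corresponding network has no history with $X_T=x^0$ almost surely. $\Box$\\

Hidden labels thus remain consistent when the particles move, but for fermions and bosons they cannot be made to follow the wave packets. If the labels became measurable, as contemplated in \cite{SK}, and the axioms above held, then a passive network that acts as the identity on all quantum states would be seen to rearrange them in any prescribed way. We have not determined whether networks reach the value in Theorem \ref{main} when $\sigma$ is not a transposition and the particles are neither fermions nor bosons.

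\begin{thebibliography}{99}
\bibitem{SK} A. S. Sant'Anna and D. Krause, Indistinguishable particles and hidden variables, arXiv:quant-ph/9607015.
\bibitem{Lowe} E. J. Lowe, Vague identity and quantum indeterminacy, \emph{Analysis} \textbf{54} (1994) 110.
\bibitem{BSB} H. R. Brown, E. Sj\"oqvist and G. Bacciagaluppi, Remarks on identical particles in de Broglie-Bohm theory, arXiv:quant-ph/9811054.
\bibitem{GTTZ} S. Goldstein, J. Taylor, R. Tumulka and N. Zangh\`\i, Are all particles identical?, arXiv:quant-ph/0405039.
\bibitem{Bell} J. S. Bell, Beables for quantum field theory, in \emph{Speakable and Unspeakable in Quantum Mechanics}, Cambridge University Press, 1987.
\bibitem{Aaronson} S. Aaronson, Quantum computing and hidden variables I: mapping unitary to stochastic matrices, arXiv:quant-ph/0408035.
\bibitem{ESSW} B.-G. Englert, M. O. Scully, G. S\"ussmann and H. Walther, Surrealistic Bohm trajectories, \emph{Z. Naturforsch. A} \textbf{47} (1992) 1175.
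\bibitem{DL} D. Dieks and A. Lubberdink, How classical particles emerge from the quantum world, \emph{Found. Phys.} \textbf{41} (2011) 1051.
\bibitem{HJM} F. Holik, J. P. Jorge and C. Massri, Indistinguishability right from the start in standard quantum mechanics, arXiv:2011.10903.
\bibitem{Goyal} P. Goyal, Identical quantum particles as potential parts, arXiv:2603.23813.
\bibitem{Englert} B.-G. Englert, Fringe visibility and which-way information: an inequality, \emph{Phys. Rev. Lett.} \textbf{77} (1996) 2154.
\bibitem{Dittel} C. Dittel, G. Dufour, G. Weihs and A. Buchleitner, Wave-particle duality of many-body quantum states, arXiv:1901.02810.
\bibitem{Helstrom} C. W. Helstrom, \emph{Quantum Detection and Estimation Theory}, Academic Press, 1976.
\bibitem{BY} A. Belovs and D. Yolcu, One-way ticket to Las Vegas and the quantum adversary, arXiv:2301.02003.
\bibitem{Salih} H. Salih, Z.-H. Li, M. Al-Amri and M. S. Zubairy, Protocol for direct counterfactual quantum communication, arXiv:1206.2042.
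\bibitem{YS} B. Yurke and D. Stoler, Einstein-Podolsky-Rosen effects from independent particle sources, \emph{Phys. Rev. Lett.} \textbf{68} (1992) 1251.
\bibitem{Hardy} L. Hardy, Quantum mechanics, local realistic theories, and Lorentz-invariant realistic theories, \emph{Phys. Rev. Lett.} \textbf{68} (1992) 2981.
\bibitem{Shch} V. S. Shchesnovich, Partial indistinguishability theory for multiphoton experiments in multiport devices, \emph{Phys. Rev. A} \textbf{91} (2015) 013844.
\bibitem{Tichy} M. C. Tichy, Sampling of partially distinguishable bosons and the relation to the multidimensional permanent, arXiv:1410.7687.
\end{thebibliography}
\end{document}
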